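\documentclass[prd,aps,twocolumn,a4paper,floatfix,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\newcommand{\order}{{\mathcal O}}

\begin{document}

\title{Critical gravitational collapse with angular momentum beyond axisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We derive the spin of a black hole formed in type-II critical collapse
of a perfect fluid with pressure $\kappa\rho$. We use the standard
dynamical-systems assumptions, but assume neither symmetry nor slow
rotation. The amplitude of the known power law, until now a fit
parameter, is a universal constant times the vorticity of a single
fluid element, stretched by the flow. Beyond axisymmetry there is a
second term, for which $J/M^2\propto M^{0.77}$ in a radiation fluid.
Unless its universal coefficient vanishes, it governs irrotational
collapse, and it replaces the known exponent for
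$0.37\lesssim\kappa\lesssim0.49$. We also obtain a scaling law for a
class of rotating data with $\kappa\le1/9$, and compare with published
simulations.

\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In type-II critical collapse, regular initial data form arbitrarily
small black holes as a parameter $p$ is tuned towards the value $p_*$
that separates collapse from dispersion. This was discovered by
Choptuik \cite{Choptuik} for a scalar field, and by Evans and Coleman
\cite{EC} for a radiation fluid. For a perfect fluid whose pressure is
$\kappa$ times its energy density $\rho$, near-critical evolutions
approach a spherical, continuously self-similar critical solution. The
growth rate $\lambda_0$ of its spherical unstable mode fixes the mass
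scaling $M\propto(p-p_*)^{\gamma_M}$, with $\gamma_M=1/\lambda_0$
\cite{KHA,Maison}. A recent review is \cite{Review}.

Gundlach \cite{G98,G02} found that all nonspherical modes decay for
$1/9<\kappa\lesssim0.49$. In terms of
\begin{equation}
\alpha:=\frac{1+3\kappa}{3(1+\kappa)},\qquad
\nu:=5\alpha-2=\frac{9\kappa-1}{3(1+\kappa)},
\end{equation}
the leading axial $l=1$ mode $Z_1$ has the eigenvalue
$\lambda_1=-\nu$. From this he predicted the angular momentum exponent
$\gamma_J=5\alpha\gamma_M$ for the whole range. Gundlach and Baumgarte
\cite{GB1} then derived the laws
\begin{equation}
\label{GB}
M\simeq P^{\gamma_M},\qquad J\simeq Q\,P^{\gamma_J},
\end{equation}
where $P$ and $Q$ are the amplitudes of the two modes. They expanded
these in a rotation parameter $q$, with $Q\simeq C_1q$, and fitted the
coefficients to their axisymmetric simulations \cite{BG}. In
\cite{GB2} they studied $\kappa<1/9$, where $Z_1$ grows and scaling is
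expected to break down.

That theory does not say which property of the initial data $Q$
measures. It also keeps only terms linear in the nonspherical modes.
For the scalar field, Garfinkle, Gundlach and Mart\'{\i}n-Garc\'{\i}a
\cite{GGM} obtained angular momentum at second order. The fluid has a
weakly damped polar $l=2$ mode \cite{G02,CB}, so terms of that kind can
compete with (\ref{GB}).

We address both points with Kelvin's circulation theorem. Vorticity
conservation is known to explain the linear spin-up modes of Newtonian
self-similar collapse \cite{HN,HM}. Here we use it nonlinearly. It
determines $Q$ at finite rotation and asphericity, and it lets us
isolate the quadratic term without solving any second-order
perturbation equation.

In Sec.~\ref{sec2} we derive the scaling laws, Eqs.~(\ref{main1}),
(\ref{main2}) and (\ref{main3}). In Sec.~\ref{sec3} we combine them
with published numerical results, and obtain a universal spin
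distribution for random irrotational data. We discuss the scope of the
results in Sec.~\ref{sec4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scaling laws without symmetry}
\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a smooth 1-parameter family of regular initial data, of any
shape and any angular momentum. As in \cite{GB1}, we use geometric
units and coordinates $({\bf x},\tau)$ in which
$g_{\mu\nu}=e^{-2\tau}\bar g_{\mu\nu}$ and $\rho=e^{2\tau}\bar\rho$. We
write $Z$ for the scale-invariant Cauchy data and $Z_*$ for the
critical solution. The data are given on a fixed coordinate ball that
extends beyond the past light cone of the accumulation point, so that
no causal curve enters it.

We adopt the usual dynamical-systems picture in the following form.

(A1) Near $Z_*$, with the gauge fixed up to a continuous action of
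$O(3)$, the data form a Banach manifold whose norm controls three
derivatives of the fields. Solutions are continuous in $\tau$.
Evolution by a time $s\in[0,1]$ is a smooth map, with bounds uniform in
$s$, that commutes with $O(3)$.

(A2) The linearized evolution $e^{s\Lambda}$ about $Z_*$ has one
growing mode, which is spherical and has $\lambda_0>1$. The rest of the
spectrum of $e^\Lambda$ has spectral radius $e^{-\mu}<1$.

(A3) The data at $p_*$ are attracted to $Z_*$, and the family crosses
the attracting manifold transversally. The fluid that reaches the ball
has met no shock. (Otherwise we take a later slice as the initial one.)

(A4) One branch of the unstable manifold forms a black hole. Near a
point of this branch, $M$ and ${\bf J}$ are smooth functions of the
data, covariant under $O(3)$ and under rescaling. For axisymmetric
data, $J$ is the Komar integral over the horizon. The fluid that is
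later swallowed then occupies a region inside the ball, which varies
continuously in measure with the data.

The perturbative results \cite{Maison,G02} support (A2) for
$1/9<\kappa\lesssim0.49$. Since $Z_1$ is among the decaying modes,
$\mu\le\nu$. If $M$ and ${\bf J}$ are final values, (A4) neglects late
accretion from outside the scaling region, as does \cite{GB1}. One may
instead measure them a fixed multiple of $M$ after the horizon forms.

Throughout, we fix a number
\begin{equation}
0<\mu'<\min(\mu,\alpha).
\end{equation}
Constants $C$, and those implied by $\order$, are independent of $p$
and $\tau$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Conserved quantities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $u^a$ be the 4-velocity. We define a particle density, an enthalpy
per particle and a vorticity 2-form by
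\begin{equation}
n:=\rho^{1/(1+\kappa)},\quad h:=\frac{(1+\kappa)\rho}{n},\quad
\Theta:=d(hu).
\end{equation}
Because $n\,dh=\kappa\,d\rho$, the fluid equations take the well-known
form \cite{Lich}
\begin{equation}
\nabla_a(nu^a)=0,\qquad u^a\Theta_{ab}=0.
\end{equation}
As $\Theta$ is closed, it is carried unchanged along the flow lines
from any slice to any other. This is Kelvin's theorem. For given $Z$,
the particle number in a coordinate region is proportional to
$e^{-3\alpha\tau}$, and the components $hu_\mu$ are proportional to
$e^{(3\alpha-2)\tau}$.

In the fluid rest frame, $\Theta_{ij}=2h\epsilon_{ijk}\omega^k$, where
$\bm\omega$ is the local angular velocity. Denote initial values on a
flow line by a subscript $0$. In orthonormal rest frames, the vectors
connecting it to neighboring flow lines evolve by a linear map
$(n_0/n)^{1/3}{\sf D}$, and particle conservation gives
$\det{\sf D}=1$. The flux of $\Theta$ through the parallelogram spanned
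by two such vectors is constant. This gives Cauchy's vorticity formula
in the form
\begin{equation}
\label{cauchy}
{\bf w}={\sf D}\,{\bf w}_0,\qquad {\bf w}:=h\,n^{-2/3}\bm\omega .
\end{equation}
At the center of a spherical flow, ${\sf D}$ is the identity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From the initial data to the end of the self-similar regime}
\label{sec2b}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first need estimates for the passage near a saddle point, of a kind
that is standard in dynamical systems \cite{Deng}. Near $Z_*$ we choose
$O(3)$-covariant coordinates $(\xi,y)$, with $\xi$ real and $y$ in the
space of decaying modes. We choose them so that the attracting manifold
is $\xi=0$, the unstable manifold is $y=0$, and the flow on the latter
is linear. Evolution by $s\in[0,1]$ then reads
\begin{subequations}
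\label{map}
\begin{align}
\xi&\mapsto e^{\lambda_0s}\xi\,[1+f_s(\xi,y)],\\
y&\mapsto e^{s\Lambda}y+g_s(\xi,y),
\end{align}
\end{subequations}
where $f_s$ and $g_s$ vanish at $y=0$, and $\partial_yg_s(0,0)=0$. We
use a norm in which $|e^{s\Lambda}y|\le e^{-\mu's}|y|$.

We rescale $\xi$ so that the point in (A4) is $(1,0)$. We normalize
$\tau$ so that these data, given at time $\tau$, form a black hole of
mass $e^{-\tau}$. By choosing the unit of length, we arrange that
near-critical solutions have small $|y|$ at $\tau=0$. For supercritical
data, which we take to be $p>p_*$, the exit time $\tau_*$ is defined by
$\xi(\tau_*)=1$, and we set $y_*:=y(\tau_*)$.

We compare this solution with two others. One is the threshold solution
$(0,\tilde y)$ at $p=p_*$. The other is the spherical solution
$(\hat\xi,0)$ with the same exit time,
\begin{equation}
\hat\xi(\tau):=e^{\lambda_0(\tau-\tau_*)}.
\end{equation}

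While $y$ is small, $\xi$ grows by at least a factor $e^{\lambda_0/2}$
in each unit step, so that its sum over all steps up to $\tau_*$ is
bounded. By (\ref{map}), $e^{\mu'\tau}|y|$ grows in each step by at
most a factor $1+C(\xi+|y|)$. If $|y(0)|$ is small enough, induction
shows that the product of these factors stays bounded. The same holds
for $\tilde y$. Multiplying the factors $1+f_s$ between $\tau$ and
$\tau_*$ then controls $\xi$, and we have
\begin{equation}
\label{est1}
|y|+|\tilde y|\le Ce^{-\mu'\tau},\qquad
|\xi-\hat\xi|\le C\hat\xi e^{-\mu'\tau}.
\end{equation}

Next, $d:=e^{\mu'\tau}|y-\tilde y|$ increases in each step by at most
$C\xi+Ce^{-\mu'\tau}d$. Initially $d=\order(p-p_*)$, which is
$\order(\xi(0))$ by transversality. Summing over the steps gives
\begin{equation}
\label{est2}
|y-\tilde y|\le C\hat\xi e^{-\mu'\tau}.
\end{equation}

The exit time obeys $1=\xi(0)e^{\lambda_0\tau_*}\prod(1+f_s)$. By
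(\ref{est1}) and (\ref{est2}), the product differs by
$\order(e^{-\mu'\tau_*})$ from the convergent infinite product along
the threshold solution. We absorb the latter into a constant $C_0$ and
set $P:=C_0(p-p_*)$. With (A4) we recover the usual mass scaling,
\begin{equation}
\label{mass}
M=e^{-\tau_*}[1+\order(e^{-\mu'\tau_*})]
=P^{\gamma_M}[1+\order(M^{\mu'})].
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Vorticity in the self-similar regime}
\label{sec2c}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now replace ${\bf x}$ by the radially rescaled coordinate ${\bf b}$
for which $4\pi|{\bf b}|^3/3$ is the particle number inside the radius
$|{\bf x}|$ in the spherical solution $(\hat\xi,0)$. Then
${\bf X}:=e^{\alpha\tau}{\bf b}$ is a regular coordinate on the ball
that depends only on ${\bf x}$ and $\hat\xi\in[0,1]$. For the threshold
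solution we make the same construction with $\hat\xi=0$.

In the spherical solution, ${\bf b}$ is constant along flow lines. In
the actual solution the flow lines therefore obey
\begin{equation}
\label{flow}
\frac{d{\bf X}}{d\tau}=\alpha{\bf X}+{\bf v}({\bf X},\tau),
\end{equation}
where ${\bf v}$ is determined by $(\xi,y,\hat\xi)$ and vanishes when
$\xi=\hat\xi$ and $y=0$. Equations (\ref{est1}) and (\ref{est2}) give
\begin{subequations}
\label{vest}
\begin{align}
\|{\bf v}\|_{C^2}+\|\tilde{\bf v}\|_{C^2}&\le Ce^{-\mu'\tau},\\
\|{\bf v}-\tilde{\bf v}\|_{C^1}&\le C\hat\xi e^{-\mu'\tau}.
\end{align}
\end{subequations}
We need the second bound only in a fixed neighborhood of ${\bf X}=0$.
Along a flow line, the matrix
${\sf G}:=\partial{\bf b}(\tau)/\partial{\bf b}(0)$ obeys
\begin{equation}
\label{Geq}
\frac{d{\sf G}}{d\tau}=(\nabla_{\bf X}{\bf v})\,{\sf G}.
\end{equation}
The coefficient is integrable in $\tau$. Hence ${\sf G}$ and
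${\sf G}^{-1}$ are bounded, and the distance in ${\bf b}$ between two
flow lines in the ball changes by at most a bounded factor.

Consider the threshold solution first. The flow lines that are still in
the ball at time $\tau$ start from a nonempty compact set of diameter
$\order(e^{-\alpha\tau})$. These sets are nested, so exactly one flow
line $\Gamma$ stays in the ball forever. It is the fluid element that
runs into the singularity. From (\ref{flow}),
\begin{equation}
{\bf X}_\Gamma(\tau)=-\int_\tau^\infty e^{\alpha(\tau-\tau')}
\tilde{\bf v}\,d\tau'=\order(e^{-\mu'\tau}),
\end{equation}
where the constant is small because $|\tilde y(0)|$ is. Along $\Gamma$,
the solution of (\ref{Geq}) tends to an invertible limit
${\sf G}_\infty$, with error $\order(e^{-\mu'\tau})$.

Now take any flow line of the supercritical solution that is in the
ball at $\tau_*$, and let $\bm\Delta:={\bf b}-{\bf b}_\Gamma$. By
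(\ref{vest}),
\begin{equation}
\left|\frac{d\bm\Delta}{d\tau}\right|\le
Ce^{-\mu'\tau}\left(|\bm\Delta|+e^{-\alpha\tau}\hat\xi\right).
\end{equation}
At $\tau_*$ we have $\bm\Delta=\order(e^{-\alpha\tau_*})$. Since
$\lambda_0>\alpha$, Gronwall's inequality, applied backwards in time,
extends this bound to all $0\le\tau\le\tau_*$. Thus
$|{\bf X}-{\bf X}_\Gamma|\le Ce^{\alpha(\tau-\tau_*)}$, and
\begin{equation}
|\nabla{\bf v}({\bf X})-\nabla\tilde{\bf v}({\bf X}_\Gamma)|
\le Ce^{-\mu'\tau}e^{\alpha(\tau-\tau_*)}.
\end{equation}
Because $\mu'<\alpha$, the integral of the right-hand side over
$[0,\tau_*]$ is $\order(e^{-\mu'\tau_*})$. From (\ref{Geq}) we conclude
that
\begin{equation}
\label{Glim}
{\sf G}(\tau_*)={\sf G}_\infty+\order(e^{-\mu'\tau_*}),
\end{equation}
uniformly over the ball.

On each slice we write
$\Theta=\epsilon_{ijk}\zeta^i\,db^j\wedge db^k$. Kelvin's theorem says
that, along every flow line,
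\begin{equation}
\label{kelvin}
\bm\zeta(\tau)=\frac{{\sf G}\,\bm\zeta(0)}{\det{\sf G}}.
\end{equation}
Here $\bm\zeta(0)$ differs from its value on $\Gamma$ by
$\order(|\bm\Delta|)+\order(p-p_*)=\order(e^{-\alpha\tau_*})$. By
(\ref{Glim}), $\bm\zeta(\tau_*)$ therefore lies within
$\order(e^{-\mu'\tau_*})$ of the limit of $\bm\zeta$ along $\Gamma$.

At the center of $Z_*$, the $db^i$ are $n^{1/3}$ times an orthonormal
coframe in the fluid rest space. This follows from isotropy and the
definition of ${\bf b}$. In a frame aligned with the coordinate axes,
$\bm\zeta$ and ${\bf w}$ thus have the same limit along $\Gamma$, and
${\sf D}$ converges together with ${\sf G}$. With (\ref{cauchy}) we
obtain
\begin{equation}
\label{zeta}
\bm\zeta({\bf b},\tau_*)={\sf D}_\infty{\bf w}_0+\order(e^{-\mu'\tau_*}),
\qquad \det{\sf D}_\infty=1.
\end{equation}
From here on, ${\bf w}_0$ denotes the value on $\Gamma$ in the initial
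data. At the exit time, the vorticity throughout the ball is determined
by this one vector.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From the self-similar regime to the black hole}
\label{sec2d}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the spherical solution, the black hole swallows a ball
$|{\bf b}|\le b_H$ with particle number
\begin{equation}
\label{cN}
\frac{4\pi}{3}b_H^3=c_N\,e^{-3\alpha\tau_*}.
\end{equation}
This defines a universal constant $c_N>0$. On the exit slice of the
actual solution we define
\begin{equation}
\label{Ldef}
{\bf L}:=\int_{|{\bf b}|\le b_H}{\bf b}\times\bm\pi\,d^3b
=\int_{|{\bf b}|\le b_H}(b_H^2-|{\bf b}|^2)\,\bm\zeta\,d^3b,
\end{equation}
where $\pi_i$ are the components of $hu$ in the coordinates ${\bf b}$.
The second form follows from $\bm\zeta=\frac12\nabla\times\bm\pi$ by an
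integration by parts. Inserting (\ref{zeta}) gives
\begin{equation}
\label{Lval}
{\bf L}=\frac{8\pi}{15}b_H^5
\left[{\sf D}_\infty{\bf w}_0+\order(e^{-\mu'\tau_*})\right].
\end{equation}

To relate ${\bf L}$ to ${\bf J}$, suppose first that the exit data are
axisymmetric about the $z$-axis, with Killing vector $\varphi^a$. The
conserved current
\begin{equation}
T^a{}_b\varphi^b=nu^a\,hu_\varphi+\kappa\rho\,\varphi^a
\end{equation}
has no flux through an axisymmetric tube of flow lines. The Komar
integral is therefore exactly
\begin{equation}
\label{komar}
J^z=\int hu_\varphi\,dN,
\end{equation}
where $dN$ counts particles on the exit slice and the integral runs
over the fluid that is swallowed. Stokes' theorem gives
$|hu_\varphi|\le|{\bf b}|^2\sup|\bm\zeta|$. As $y_*\to0$, we have
$dN/d^3b\to1$, and by (A4) the domain of integration tends to
$|{\bf b}|\le b_H$. Hence
\begin{equation}
\label{axi}
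J^z=L^z+o\!\left(b_H^5\sup|\bm\zeta|\right)
\quad\hbox{in axisymmetry}.
\end{equation}

Now drop the symmetry. The vector $e^{2\tau_*}({\bf J}-{\bf L})$ is a
smooth $O(3)$-covariant function of $y_*$ alone, and it vanishes at
$y_*=0$. At fixed $\tau_*$ we have $\bm\zeta=\order(|y_*|)$, so by
(\ref{axi}) the derivative of its $z$-component vanishes on
axisymmetric perturbations. By covariance, this derivative is unchanged
when a perturbation is averaged over rotations about the $z$-axis. It
therefore vanishes on all perturbations. The axis was arbitrary, so
\begin{equation}
\label{split}
e^{2\tau_*}({\bf J}-{\bf L})={\bf B}(y_*,y_*)+\order(|y_*|^3),
\end{equation}
with ${\bf B}$ a universal covariant bilinear map.

We combine (\ref{est1}), (\ref{mass}), (\ref{cN}), (\ref{Lval}) and
(\ref{split}), and use $\mu'<\nu$. The result is
\begin{subequations}
\label{main1}
\begin{align}
\frac{\bf J}{M^2}&={\bf Q}\,M^\nu+\order(M^{2\mu'}),\\
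\label{Qeq}
{\bf Q}&=k\,{\sf D}_\infty\,h_0n_0^{-2/3}\bm\omega_0,\\
\label{keq}
k&=\frac25\left(\frac{3}{4\pi}\right)^{2/3}c_N^{5/3}.
\end{align}
\end{subequations}
This is our first main result. By (\ref{mass}), ${\bf Q}$ is the
amplitude in (\ref{GB}), evaluated on the threshold to all orders in
the rotation. The constant $k$ is positive and can be obtained from
spherical collapse alone. Since ${\sf D}_\infty$ is invertible,
${\bf Q}$ vanishes if and only if the vorticity vanishes on $\Gamma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Angular momentum from the $l=2$ mode}
\label{sec2e}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The error term in (\ref{main1}) matters when ${\bf Q}=0$ or
$2\mu\le\nu$. We evaluate it under one further assumption, which we
compare with numerical results in Sec.~\ref{sec3c}.

(A5) The least damped modes are a single polar $l=2$ multiplet with
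complex eigenvalue $\lambda_2$, and its complex conjugate. They are
semisimple, the rest of the spectrum decays at a strictly faster rate,
and $\mu=-{\rm Re}\,\lambda_2<\min(\alpha,\nu)$.

We write these modes as $Z_2({\sf A})$, linear in a complex symmetric
trace-free matrix ${\sf A}$. We can now choose the norm so that
$|e^{s\Lambda}y|\le e^{-\mu s}|y|$. Then (\ref{est1}) and (\ref{est2})
hold with $\mu$ in place of $\mu'$.

On the threshold solution, the nonlinear term in (\ref{map}) is
$\order(e^{-2\mu\tau})$. The amplitude of $Z_2$, multiplied by
$e^{-\lambda_2\tau}$, therefore has summable increments and converges,
while the remaining components are $o(e^{-\mu\tau})$. Thus
\begin{equation}
\tilde y={\rm Re}\left[e^{\lambda_2\tau}Z_2({\sf A})\right]+o(e^{-\mu\tau}),
\end{equation}
for a constant matrix ${\sf A}={\sf A}_1+i{\sf A}_2$ that depends on
the family. By (\ref{est2}), the same expression gives $y$ at
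$\tau=\tau_*-T$, with an additional error
$\order(e^{-\lambda_0T}e^{-\mu\tau})$.

For integer $T$, let $U_T$ be the linearized evolution of $y$ along the
spherical solution from $\tau_*-T$ to $\tau_*$. It is independent of
$\tau_*$, and $\|U_T\|\le Ce^{-\mu T}$ by the argument that gave
(\ref{est1}). At fixed $T$, $y_*$ equals $U_Ty(\tau_*-T)$ up to terms
of order $e^{-2\mu\tau_*}$. The first unit step in $U_{T+1}$ differs
from $e^\Lambda$ by $\order(e^{-\lambda_0T})$. The maps
$e^{-\lambda_2T}U_TZ_2$ therefore converge, as $T\to\infty$, to a
universal covariant linear map $Y$. Letting first $\tau_*\to\infty$ and
then $T\to\infty$, we find
\begin{equation}
\label{ystar}
y_*={\rm Re}\left[e^{\lambda_2\tau_*}Y({\sf A})\right]+o(e^{-\mu\tau_*}).
\end{equation}

The product of two $l=2$ representations contains $l=1$ exactly once.
Every covariant bilinear map from two symmetric trace-free matrices to
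an axial vector is thus a multiple of
\begin{equation}
({\sf A}\wedge{\sf A}')_i:=\epsilon_{ijk}A_{jl}A'_{lk},
\end{equation}
which is antisymmetric in its two arguments. We insert (\ref{ystar})
into ${\bf B}$. The oscillating terms are proportional to
${\sf A}\wedge{\sf A}$ and its conjugate, and so vanish. The cross term
is proportional to
${\sf A}\wedge\bar{\sf A}=-2i\,{\sf A}_1\wedge{\sf A}_2$.

Finally, we take $\mu'$ so close to $\mu$ that $\nu+\mu'>2\mu$. The
error in (\ref{Lval}) is then smaller than the cross term, and
(\ref{split}) gives our second main result,
\begin{equation}
\label{main2}
\frac{\bf J}{M^2}={\bf Q}\,M^\nu
+c\,({\sf A}_1\wedge{\sf A}_2)\,M^{2\mu}+o(M^{2\mu}).
\end{equation}
Here $c$ is a real constant that depends only on $\kappa$. There is no
logarithm even at the resonance $2\mu=\nu$.

The vector ${\sf A}_1\wedge{\sf A}_2$ vanishes precisely when
${\sf A}_1$ and ${\sf A}_2$ have common principal axes, much as in
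tidal torque theory \cite{White}. This is always the case in
axisymmetry, so the simulations of \cite{BG,GB2,CB} could not have seen
this term. Near $Z_*$, the matrix ${\sf A}$ is continuous in
$\tilde y(0)$ and equals its linear projection onto $Z_2$ up to
quadratic terms. Hence ${\sf A}_1\wedge{\sf A}_2\ne0$ on a nonempty
open set of threshold data.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Axisymmetric data and soft equations of state}
\label{sec2f}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In axisymmetry, (\ref{axi}) gives $J=[Q+o(1)]M^{5\alpha}$, however
small $\mu$ is. The flow line $\Gamma$ is unique and so lies on the
axis, which ${\sf D}_\infty$ stretches by a positive factor. If
$\omega_0\ne0$, sufficiently small black holes therefore rotate in the
sense of $\omega_0$, even if the total angular momentum has the
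opposite sign.

Now suppose that the data also have equatorial symmetry, so that the
center is a flow line, and that the central vorticity vanishes. By
(\ref{cauchy}), such data form an invariant submanifold. In linear
theory, the scale-invariant central vorticity of any perturbation is
proportional to $e^{\lambda_1\tau}$, and it is nonzero for $Z_1$
\cite{G02}. The tangent space of the submanifold is therefore the
spectral complement of $Z_1$.

For $0<\kappa\le1/9$, $Z_1$ is the only nonspherical mode found not to
decay \cite{G02}. Given this, (A2) holds on the submanifold for all
$0<\kappa\lesssim0.49$. We assume (A1), (A3) and (A4) there too.
Equations (\ref{mass}), (\ref{Glim}) and (\ref{axi}) did not use the
sign of $\nu$, and remain valid.

At $\tau=0$, $\bm\zeta$ is even in ${\bf b}$ and vanishes at the
center. Let $\bm\zeta^{(2)}$ be its quadratic part at $p=p_*$. By
(\ref{Glim}) and (\ref{kelvin}), the vorticity at the exit time is
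$\bm\zeta^{(2)}_\infty({\bf b})+o(b_H^2)$, where
\begin{equation}
\bm\zeta^{(2)}_\infty({\bf b}):=
\frac{{\sf G}_\infty\,\bm\zeta^{(2)}({\sf G}_\infty^{-1}{\bf b})}
{\det{\sf G}_\infty}.
\end{equation}
The average of a homogeneous quadratic polynomial over a sphere is
$|{\bf b}|^2/6$ times its Laplacian. Equations (\ref{Ldef}) and
(\ref{axi}) then give
\begin{equation}
\label{main3}
{\bf J}=\left[\frac{4\pi}{105}\left(\frac{3c_N}{4\pi}\right)^{7/3}
\nabla^2\bm\zeta^{(2)}_\infty+o(1)\right]M^{7\alpha}.
\end{equation}
The coefficient is nonzero if, for example, the initial angular
velocity grows as $r^2$ from the center, because the leading part of
$hu_\varphi$ then has one sign.

The exponent $7\alpha$ corresponds to the first overtone in the axial
spectrum of \cite{G02}. Equations (\ref{mass}) and (\ref{main3}) show
that for $\kappa\le1/9$ these data keep type-II scaling down to zero
mass, at finite total angular momentum. Since $7\alpha>2$, their spin
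$J/M^2$ tends to zero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with numerical results}
\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have carried out no simulations. All numerical input in this section
is taken from \cite{BG,GB1,CB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The amplitude}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a family that is spherical at $q=0$, we may set ${\sf D}_\infty=1$
in (\ref{Qeq}) to first order in $q$. The family-dependent constant of
\cite{GB1} is then
\begin{equation}
\label{C1}
C_1=k\,h_0n_0^{-2/3}\,\frac{\partial\omega_0}{\partial q}.
\end{equation}

To first order in their rotation parameter $\Omega$, the radiation
fluid data of \cite{BG} have the density $\rho=\rho_0e^{-R^2}$ and the
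momentum density $S^\varphi=\frac43\rho\,\Omega/(1+R^2)$. Here $R$ is
the areal radius and $\rho_0=\eta/(2\pi^{3/2})$. Thus $\omega_0=\Omega$,
and $\rho_0\simeq0.0914$ at the threshold $\eta\simeq1.0184$. The
fitted value $C_1\simeq4.5$ of \cite{GB1} gives $k\simeq1.9$. For every
family of radiation fluid data, the first term in (\ref{main2}) is
therefore
\begin{equation}
\label{rad}
{\bf Q}\,M^{1/2}\simeq2.5\,\rho_0^{-1/4}M^{1/2}\,
{\sf D}_\infty\bm\omega_0 .
\end{equation}
From (\ref{keq}) we also predict that a black hole formed in spherical
critical collapse swallows $N\simeq4.5\,M^{3/2}$ particles. (The
numerical coincidence with $C_1$ is accidental.) These numbers inherit
the error of the fit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Deviations from the power law}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

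Equation (\ref{komar}) may also be evaluated on the initial slice, at
any distance from the threshold. Let $R_H$ be the initial radius of the
last shell to be swallowed, and $m(R)$ the mass function. To first
order in $\Omega$, the data of \cite{BG} give
\begin{subequations}
\begin{align}
J&=\frac{32\pi}{9}\,\Omega\int_0^{R_H}
\frac{\rho\,R^4\,dR}{(1+R^2)\sqrt{1-2m/R}},\\
N&=4\pi\int_0^{R_H}\frac{\rho^{3/4}R^2\,dR}{\sqrt{1-2m/R}}.
\end{align}
\end{subequations}
Expanding the integrands shows that $\ln(J/N^{5/3})$ is a constant plus
$-0.79R_H^2+0.34R_H^4+\dots$. If we keep $N=c_NM^{3/2}$ at finite mass,
then $R_H^2\simeq3.4M+1.7M^2$, and
\begin{equation}
\label{dev}
J\simeq C_1\Omega\,M^{5/2}\exp\left(-2.7M+2.7M^2\right).
\end{equation}
This has no new free parameter. It is only an estimate, because it
ignores corrections to $N(M)$ and terms of order $\Omega^3$.

The logarithmic slope of (\ref{dev}) lies below $5/2$, and is $2.42$ at
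$M=0.03$. The six slopes measured in \cite{BG} all lie between $2.41$
and $2.45$, with errors of a few percent.

On the sequence $\eta=1.0505$, the leading-order model of \cite{GB1},
with $C_0\simeq0.28$ and the measured threshold $\Omega_*\simeq0.2997$,
gives a maximum $J/M^2\simeq0.39$ at $M\simeq0.12$. The correction in
(\ref{dev}) lowers this to $0.30$. The largest value reported in
\cite{BG} for this range of data is about $0.29$.\footnote{The later
paper \cite{GB2} quotes $0.4$ for $\delta\simeq J/M^2$ in the scaling
regime, where $\delta$ is the leading-order prediction. We use the
value reported with the simulations.} This suggests that much of the
deviation from (\ref{GB}) comes from the decrease of the initial
angular velocity away from the center.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Critical exponents}
\label{sec3c}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

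\begin{table}
\caption{The angular momentum exponents of the two terms in
(\ref{main2}). The smaller one dominates at the threshold. The values
of $\gamma_M$ and $\mu=-{\rm Re}\,\lambda_2$ are the perturbative
results of \cite{Maison,G02}, as tabulated in \cite{CB}.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\kappa$ & $\gamma_M$ & $\nu$ & $\mu$ & $(2+\nu)\gamma_M$ &
$(2+2\mu)\gamma_M$\\
\hline
$1/3$ & 0.3558 & 0.500 & 0.3846 & 0.890 & 0.985\\
$0.4$ & 0.4035 & 0.619 & 0.1715 & 1.057 & 0.945
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} lists the exponents for two equations of state. In
both cases $\mu<\min(\alpha,\nu)$. The higher polar multipoles computed
in \cite{G02} decay faster than the $l=2$ mode, which also dominates
the nonlinear evolutions of \cite{CB} at late times. This supports
(A5).

For the radiation fluid, the first term in (\ref{main2}) dominates if
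$\bm\omega_0\ne0$, so that (\ref{GB}) survives the loss of axisymmetry.
However, the second term is smaller only by a factor of order
$M^{0.27}$. The nonlinear corrections to the scaling functions of
\cite{GB1} are of relative order $M$. If $\bm\omega_0=0$, and in
particular for all irrotational data, then
\begin{equation}
\label{irrot}
|{\bf J}|/M^2=\order(M^{2\mu}),\qquad 2\mu\simeq0.77,
\end{equation}
whatever the value of $c$.

For $\kappa=0.4$ the order of the two terms is reversed. Linear
interpolation places the crossover $2\mu=\nu$ at $\kappa\simeq0.37$.
Wherever (A5) holds and $c\ne0$, data for which ${\bf Q}$ and
${\sf A}_1\wedge{\sf A}_2$ are linearly independent have
\begin{equation}
\label{gammaJ}
\gamma_J=\left[2+\min(\nu,2\mu)\right]\gamma_M .
\end{equation}
This differs from the prediction of \cite{G02} for
$0.37\lesssim\kappa\lesssim0.49$. At the upper end of this range
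$\mu\to0$, so that $\gamma_J/\gamma_M$ tends to $2$ instead of $2.76$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Random irrotational data}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose that the data are irrotational, and that ${\sf A}$ has an
isotropic Gaussian distribution with zero mean. This is the case, to
leading order, for small isotropic Gaussian perturbations of spherical
data. By Schur's lemma, ${\sf A}_1$ and ${\sf A}_2$ are then linear
combinations of two independent standard Gaussian symmetric trace-free
matrices ${\sf E}_1$ and ${\sf E}_2$. At fixed $M$, the leading term in
(\ref{main2}) is a constant times
${\bf s}:=2\,{\sf E}_1\wedge{\sf E}_2$.

For a vector ${\bf t}$, let $K_{jk}:=\epsilon_{ijk}t_i$. Then
${\bf t}\cdot{\bf s}={\rm tr}({\sf E}_1[{\sf K},{\sf E}_2])$. The
operator $[{\sf K},\cdot\,]$ generates rotations on the $l=2$
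representation, so its eigenvalues are $0$, $\pm it$ and $\pm2it$.
Averaging first over ${\sf E}_1$ and then over ${\sf E}_2$ gives
\begin{equation}
\left\langle e^{i{\bf t}\cdot{\bf s}}\right\rangle
=\frac{1}{(1+t^2)(1+4t^2)}
=\frac13\left(\frac1{t^2+\frac14}-\frac1{t^2+1}\right).
\end{equation}
The inverse Fourier transform of $1/(t^2+a^2)$ in three dimensions is
$e^{-as}/(4\pi s)$. The probability density of $s=|{\bf s}|$ is
therefore
\begin{equation}
\label{pdf}
\frac s3\left(e^{-s/2}-e^{-s}\right),\qquad\langle s^2\rangle=30 .
\end{equation}
Provided the leading term does not vanish identically, (\ref{pdf}) is
the limiting distribution of $|{\bf J}|/M^{2+2\mu}$, up to an overall
scale. Its shape is independent of $\kappa$ and of the power spectrum,
and its tail is exponential.

This is relevant to primordial black holes, since adiabatic
cosmological perturbations are irrotational. Their spin has been
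estimated from (\ref{GB}) in \cite{CY}, and from cosmological
perturbation theory at first order in \cite{Harada} and at second order
in \cite{MGN}. If (A1)--(A5) hold in that setting, the term used in
\cite{CY} is absent. By (\ref{irrot}), the spin then tends to zero at
the threshold, where \cite{Harada} suggested that it may be enhanced.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Discussion}
\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have derived the spin of near-critical black holes for fluid data of
any shape and rotation that are attracted to the spherical critical
solution. Equation (\ref{main1}) replaces the fitted amplitude of
\cite{GB1} by a quantity defined on one world line. Equation
(\ref{main2}) adds the term that axisymmetry hides. Equation
(\ref{main3}) carries scaling to $\kappa\le1/9$ for symmetric rotating
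data without central vorticity. We have not expanded in the rotation
parameter, and we have bounded the effect of all decaying modes.

The results are conditional on (A1)--(A4), and (\ref{main2}) also on
(A5). These assumptions have numerical support, but we have not proved
them for the Einstein--Euler equations. At finite rotation or
asphericity, ${\sf D}_\infty$ must be taken from an evolution of the
threshold data. We have not treated $\kappa\gtrsim0.49$, or
$\kappa\le1/9$ with central vorticity.

We have not computed $c$, nor shown that it is nonzero, although no
symmetry forces it to vanish. The change of exponent (\ref{gammaJ}) and
the distribution (\ref{pdf}) require $c\ne0$. Equations (\ref{main1}),
(\ref{main2}), (\ref{main3}) and (\ref{irrot}) do not.

Existing axisymmetric codes could test (\ref{rad}) with a second
rotation profile, for example one with a counter-rotating core. They
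could also test (\ref{main3}), which predicts $J\propto M^{2.68}$ for
the value $\kappa=0.08$ used in \cite{GB2}, compared with
$5\alpha=1.91$.

To measure $c$, one could start from a fluid at rest and add two small
$l=2$ density perturbations with different radial profiles and
misaligned angular matrices ${\sf H}_1$ and ${\sf H}_2$. To leading
order ${\sf A}=a_1{\sf H}_1+a_2{\sf H}_2$, with complex overlaps $a_1$
and $a_2$, so that
${\sf A}_1\wedge{\sf A}_2={\rm Im}(\bar a_1a_2)\,{\sf H}_1\wedge{\sf H}_2$.
Such data have no vorticity, so the first term in (\ref{main2}) is
absent and the second can be measured on its own.

\end{document}
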